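\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\HOp}{\ensuremath{\mathsf{HO}\pi}}
\newcommand{\HOpp}{\ensuremath{\mathsf{HO}\pi^{+}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\aang}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\out}[2]{#1!\ang{#2}}
\newcommand{\inp}[2]{#1?(#2)}
\newcommand{\du}[1]{\overline{#1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\tend}{\mathtt{end}}
\newcommand{\sel}{\triangleleft}
\newcommand{\bra}{\triangleright}
\newcommand{\rv}{\mathsf{Z}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\by}[1]{\xrightarrow{#1}}
\newcommand{\By}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\Obs}{\mathbb{O}}
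\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\st}[1]{\lceil #1\rceil}
\newcommand{\myparagraph}[1]{\paragraph{\textbf{#1}}}

\begin{document}
\title{Higher-Order Session Processes:\\ Fresh Tests and a Universal Observer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fresh Tests and a Universal Observer}
\institute{}
\maketitle

\begin{abstract}
This work characterises reduction-closed, barbed congruence for the
higher-order $\pi$-calculus with sessions (\HOp) and for its extension to
abstractions of every order. These calculi are synchronous, have recursive
types, and lack name matching. First we show that the congruence is ordinary
weak bisimilarity on a finitely branching transition system with first-order
labels. An input of an abstraction is tested with one fresh value. We also
determine exactly the name types at which one fresh value suffices: those in
which no shared name type occurs outside an abstraction type. Next, we remove
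the quantification over contexts altogether. For each typing there is a single
context, with two barbs, in which two processes are barbed bisimilar if and
only if they are congruent. No image-finiteness is assumed. These results
correct and strengthen the coincidence theorem of Kouzapas, P\'erez and
Yoshida (arXiv:1502.02585), whose two tractable bisimilarities we show to be
unsound for shared abstractions.
\end{abstract}

\section{Introduction}

In a \emph{higher-order session calculus}, processes exchange both names and
code, following protocols given by session types~\cite{HVK98,MY15}. The
reference equivalence is reduction-closed, barbed congruence, written $\cong$.
It quantifies over all contexts after every step. Its usual labelled
counterpart, \emph{context bisimilarity}~\cite{San96}, still quantifies over
all values at inputs and over all receivers at outputs. This paper asks how
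few tests are really needed.

For the calculus \HOp, Kouzapas, P\'erez and Yoshida~\cite{KPY15,KPY17} test an
input with two abstractions, a characteristic value and a trigger value, or
with arbitrary names. They test an output by placing the value in a
non-replicated trigger process. The main theorem of~\cite{KPY15} states that
the resulting relations $\approx^H$ and $\approx^C$ coincide with context
bisimilarity and with $\cong$. As stated there, this fails: the trigger calls a
shared abstraction once, while a context can call it twice
(Proposition~\ref{prop:cex}). For the higher-order $\pi$-calculus without
linear types, Jeffrey and Rathke~\cite{JR05} use a single symbolic
abstraction, but their completeness proof relies on name matching.

We first give a transition system in which the observer keeps every value it
receives under an opaque \emph{handle}, and represents its own code by opaque
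\emph{tokens}. Weak bisimilarity on this system is exactly $\cong$. Call a type
\emph{simple} if no shared name type occurs in it outside an abstraction type.
At a simple type, an input is tested with one fresh value. At any other type,
it is also tested with the finitely many names that the observer holds.

The delicate case is that of sessions. A context can give a process the dual of
an endpoint that the process already owns. Communication is synchronous, so
this cannot be imitated by a fresh endpoint and a forwarder. We show that
linearity nevertheless makes the fresh endpoint sufficient at simple types. One
would like a fresh value to suffice at all types, but we prove that it fails at
\emph{every} type that is not simple.

We then show that, if one counts contexts instead of values, one test always
suffices. From a typing $I$ we construct a context $\Obs_I$ such that, for all
$P$ and $Q$ with that typing,
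\[
  P\cong Q \quad\text{if and only if}\quad
  \Obs_I[P]\text{ and }\Obs_I[Q]\text{ are barbed bisimilar.}
\]
In particular, applying contexts only at the start, as Milner and
Sangiorgi do~\cite{MS92}, gives the same congruence as applying them after
every step. Fournet and Gonthier~\cite{FG05} proved this for first-order
asynchronous calculi, and the idea of a universal context is theirs. We know of
no earlier such result for a higher-order or session-typed calculus.

\myparagraph{Outline / Contributions.}
\begin{itemize}
\item Sections~\ref{sec:calc} and~\ref{sec:types} recall the calculus and its types.
\item Section~\ref{sec:beh} gives the counterexample, the transition system and
the observer, and states the main result (Theorem~\ref{thm:main}).
\item Section~\ref{sec:neg} shows that the class of simple types cannot be
enlarged (Theorem~\ref{thm:neg}).
\item Section~\ref{sec:rel} discusses related work. The appendices prove the
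main result.
\end{itemize}

\section{The Higher-Order Session $\pi$-Calculus}\label{sec:calc}

\subsection{Syntax}
Names $n,m$ are shared names $a,b$ or session endpoints $s,\du s$, with
$\du a=a$ and $\du{\du s}=s$. An identifier $u$ is a name or a variable. Values
and processes are given by
\[
\begin{array}{rcl}
V,W&::=&u \;\mid\; \lambda x.P\\
P,Q&::=&\out uV.P \;\mid\; \inp ux.P \;\mid\; u\sel l.P \;\mid\;
        u\bra\{l_i:P_i\}_{i} \;\mid\; V\,W\\
   &\mid& (P\mid Q) \;\mid\; (\nu n)P \;\mid\; \nil \;\mid\; \rv \;\mid\; \mu\rv.P
\end{array}
\]
In \HOp\ the argument $W$ of an application is a name or a name variable. In
\HOpp\ it is any value. Everything below holds for either calculus. Recursion
variables are guarded by prefixes and are not free in values. The restriction
$(\nu s)$ binds both $s$ and $\du s$. We omit trailing $\nil$s.

\subsection{Operational Semantics}
Structural congruence $\equiv$ consists of $\alpha$-conversion, the usual laws
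for parallel composition and restriction, and unfolding of recursion. Every
closed process is congruent to a restriction of finitely many parallel
\emph{components}, each a prefixed term or an application. Reduction is the
closure under $\equiv$, parallel composition and restriction of
\begin{gather*}
(\lambda x.P)\,V\to P\{V/x\}\qquad
\out nV.P\mid\inp{\du n}x.Q\to P\mid Q\{V/x\}\\
n\sel l_j.P\mid\du n\bra\{l_i:Q_i\}_i\to P\mid Q_j
\end{gather*}
We write $\To$ for $\to^*$.

\section{Session Types}\label{sec:types}

\subsection{Syntax}
\[
\begin{array}{l}
U::=C\mid L\qquad C::=S\mid\ang S\mid\ang L\qquad
L::=A\to\diamond\;\mid\; A\multimap\diamond\\[1mm]
S::={!\ang U};S\;\mid\;{?(U)};S\;\mid\;\oplus\{l_i:S_i\}_i\;\mid\;
    \&\{l_i:S_i\}_i\;\mid\;\tend\;\mid\;\mathsf t\;\mid\;\mu\mathsf t.S
\end{array}
\]
Here $A$ ranges over name types $C$ in \HOp, and over all types $U$ in \HOpp.
Recursive types are guarded, and we identify a type with its unfolding into a
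regular tree. The dual $\du S$ exchanges $!$ with $?$ and $\oplus$ with $\&$,
and leaves payloads unchanged. The shared name types $\ang S$ and $\ang L$ are
their own duals. Session types and $A\multimap\diamond$ are \emph{linear}; the
other types are \emph{shared}.

\begin{definition}[Simple Types]
A type is \emph{simple} if every occurrence of a shared name type in it lies
inside an abstraction type.
\end{definition}
So all abstraction types are simple and no shared name type is. A session type
is simple exactly when its payloads and continuations are. In the subcalculus
$\mathsf{HO}$ of~\cite{KPY15}, which communicates only abstractions, all
session types are simple.

\subsection{Typing Rules}
An environment $\Theta=\Gamma;\Delta$ has a shared part $\Gamma$ and a linear
part $\Delta$. We write just $\Gamma$ if $\Delta$ is empty. The extension
$\Theta,u{:}U$ adds to the appropriate part. The sum $\Theta_1+\Theta_2$
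requires equal shared parts and disjoint linear parts. Figure~\ref{fig:typing}
gives the rules of~\cite{KPY15}, with the two linear environments merged, and
with restriction and payloads treated uniformly at all types.

\begin{figure}[t]
\begin{gather*}
\Gamma,u{:}U\vdash u:U\qquad
\frac{\Theta,x{:}A\vdash P}{\Theta\vdash\lambda x.P:A\multimap\diamond}\qquad
\frac{\Gamma\vdash V:A\multimap\diamond}{\Gamma\vdash V:A\to\diamond}\qquad
\frac{\Gamma\vdash V:A\to\diamond}{\Gamma\vdash V:A\multimap\diamond}\\[1mm]
\frac{\Theta_1\vdash P\quad\Theta_2\vdash V:U\quad\Theta_1+\Theta_2=\Theta,u{:}S}
     {\Theta,u{:}\,{!\ang U};S\vdash\out uV.P}\qquad
\frac{\Theta,u{:}S,x{:}U\vdash P}{\Theta,u{:}\,{?(U)};S\vdash\inp ux.P}\\[1mm]
\frac{\Theta,u{:}S_j\vdash P}{\Theta,u{:}{\oplus}\{l_i:S_i\}_i\vdash u\sel l_j.P}\qquad
\frac{\Theta,u{:}S_i\vdash P_i\ \text{ for all }i}
     {\Theta,u{:}\&\{l_i:S_i\}_i\vdash u\bra\{l_i:P_i\}_i}\\[1mm]
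\frac{\Theta_1\vdash V:A\multimap\diamond\quad\Theta_2\vdash W:A}
     {\Theta_1+\Theta_2\vdash V\,W}\qquad
\frac{\Theta_1\vdash P\quad\Theta_2\vdash Q}{\Theta_1+\Theta_2\vdash P\mid Q}\qquad
\frac{\Theta,n{:}C,\du n{:}\du C\vdash P}{\Theta\vdash(\nu n)P}\\[1mm]
\Gamma\vdash\nil\qquad
\frac{\Theta\vdash P}{\Theta,u{:}\tend\vdash P}\qquad
\Gamma,\rv{:}\Delta;\Delta\vdash\rv\qquad
\frac{\Gamma,\rv{:}\Delta;\Delta\vdash P}{\Gamma;\Delta\vdash\mu\rv.P}
\end{gather*}
\caption{Typing rules. Output and input on a shared name are typed as in the
second row, with $u{:}\ang U$ in premise and conclusion. In $\rv{:}\Delta$ only
session types occur.}\label{fig:typing}
\end{figure}

We use the standard type soundness results~\cite{MY15,KPY15}. Typing is
preserved by $\equiv$, and by substituting a value for a variable of the same
type and adding the environments. Call $\Delta$ \emph{balanced} if dual
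endpoints in it have dual types. If $\Gamma;\Delta\vdash P$ with $\Delta$
balanced and $P\to P'$, then $\Gamma;\Delta'\vdash P'$, where $\Delta'$ is
$\Delta$ with at most one dual pair advanced by one step.

\myparagraph{Derived Forms.}
The following processes dispose of a value of any type and make an internal choice:
\begin{align*}
\drop(u)&=(\nu r,a)(\out ru\mid\out a{\du r})\\
P_1\oplus\dots\oplus P_j&=(\nu d,r)\big(\out d{\du r}\mid
   \textstyle\prod_i\inp dz.z\sel l_i\mid r\bra\{l_i:P_i\}_i\big)
\end{align*}
The first is stuck. The second is typed by any environment that types every $P_i$.

\section{Behavioural Semantics}\label{sec:beh}

\subsection{Reduction-Closed, Barbed Congruence}
In~\cite{KPY15}, a session with both endpoints free has no barb and no visible
action. We regard such a session as restricted. An \emph{interface} $I$ is then
an environment $\Gamma;\Delta$ of names that contains no two dual endpoints.
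A \emph{typed relation} relates closed processes with the same interface.
Reduction preserves interfaces.

Contexts are typed: the hole is given the typing $\Gamma';\Delta$ for some
$\Gamma'\supseteq\Gamma$, and the whole must have an interface. The hole may
lie under prefixes, abstractions and recursion. A context of the form
$(\nu\tilde n)(-\mid R)$ is \emph{static}. We write $P\downarrow_n$ if $P$ has
a component that outputs on the free name $n$, and $P\Downarrow_n$ if
$P\To P'\downarrow_n$ for some $P'$.

\begin{definition}[Barbed Relations]
A symmetric relation $\Re$ is a \emph{barbed bisimulation} if, whenever
$P\mathrel\Re Q$, $P\downarrow_n$ implies $Q\Downarrow_n$, and $P\to P'$ implies
$Q\To Q'$ with $P'\mathrel\Re Q'$. The largest one is \emph{barbed
bisimilarity}, $\bb$. The largest typed one that is closed under contexts is
\emph{reduction-closed, barbed congruence}, $\cong$.
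\end{definition}

A reduction is \emph{inert} if it removes no barb and no other reduction can
ever compete for its components. Examples are $\beta$-steps and steps on a
restricted session. An inert reduction commutes with all others, so it
preserves $\bb$. When reasoning up to $\bb$ we ignore permanently stuck
components on restricted names.

\emph{Context bisimilarity} $\approx$ is the largest symmetric typed relation
with the following two properties~\cite{San96,KPY15}. First, silent steps,
selections, branchings and inputs of well-typed values are matched by the same
weak action, with related results. Second, an output
$P_1\by{(\nu\tilde m_1)\out n{V_1}}P_1'$ is matched by some
$P_2\By{(\nu\tilde m_2)\out n{V_2}}P_2'$ such that the two processes
$(\nu\tilde m_i)(P_i'\mid R\{V_i/x\})$ are related for every well-typed
receiver $R$.

\subsection{Characteristic Tests Do Not Suffice}

\begin{proposition}\label{prop:cex}
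The bisimilarities $\approx^H$ and $\approx^C$ of~\cite{KPY15} are not included
in~$\cong$.
\end{proposition}
\begin{proof}
Take the interface $b{:}\ang\tend;\ s{:}\,{!\ang{\tend\to\diamond}};\tend$. Let
$V=\lambda x.\out ax$ and
\[
P_R=(\nu a)(\out sV\mid\inp ay.\inp az.R),\qquad R\in\{\out bz,\ \nil\}.
\]
In the context $(\nu s)(-\mid\inp{\du s}f.(\nu e)(f\,e\mid f\,\du e))$ only the
first process has the weak barb $b$. So the two are not congruent.

After the output on $s$, both bisimilarities add a trigger
$\inp tx.(\nu r)(B\mid\out{\du r}V)$ under $(\nu a)$. For $\approx^C$ we have
$B=\inp rf.(\nil\mid f\,e)$ with $e$ fresh. For $\approx^H$ we have $B=x\,r$,
and only two inputs on $t$ are allowed. The trigger value
$\lambda z.\inp{t'}x.(x\,z)$ reproduces the same situation at $t'$. The
characteristic value $\lambda z.\inp zf.(\nil\mid f\,e)$ leads to the situation
of $\approx^C$. In every run, $V$ is therefore applied at most once, and $R$
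stays guarded. Pairing the reachable states that differ only in $R$ gives a
bisimulation of either kind.\qed
\end{proof}
The same pair defeats any variant whose triggers apply an output abstraction at
most once.

\subsection{Labelled Transition Semantics}

A \emph{token} $k$ stands for code of the observer. It is linear or shared, and
has finitely many \emph{entries} $i$, each with a tuple of argument types. We
add a new kind of component, the \emph{call} $k.i\ang{\tilde V}$. A call has no
reduction and is typed like an application of a linear or shared variable $k$.
We omit $i$ when there is only one entry.

\begin{definition}[Configurations]
A \emph{signature} $\Sigma$ assigns types to finitely many handles $h$ and
tokens $k$. A \emph{configuration} over $\Sigma$ is a pair $K=(P,\theta)$ of a
closed process and a map from handles to closed values, with
$\Gamma;\Delta_0\vdash P$ and $\Gamma;\Delta_h\vdash\theta(h):\Sigma(h)$. The
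linear parts must be disjoint, with balanced union, and the tokens in these
environments are those of $\Sigma$.
\end{definition}
All names of $K$ are private. We identify configurations up to $\equiv$,
renaming of names, and removal of outermost restrictions. A process $P$ with
interface $I$ gives the configuration $\ang P$, which has a handle
$h_n\mapsto\du n$ of type $\du C$ for each $n{:}C$ in $I$.

\begin{definition}[Tests]
The \emph{tests} $g$ at type $U$, and their values $V_g$, are as follows.
\begin{enumerate}
\item Every type has the test $\new$. At an abstraction type,
$V_g=\lambda x.k\ang x$ for a fresh token $k$, which is linear if and only if
$U$ is. At a name type, $V_g$ is a fresh name $n$, and a fresh handle of type
$\du U$ is set to $\du n$.
\item If $U$ is not simple, every handle $h'$ of type $U$ is also a test. Its
value is $\theta(h')$, and $h'$ is removed if it is linear.
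\end{enumerate}
\end{definition}

\begin{definition}[Transitions]
With $u=\theta(h)$, the process of a configuration moves by
\[
\begin{array}{lrcl}
\text{(Tau)}& P&\by{\tau}&P'\quad\text{if }P\to P'\\
\text{(In)}& P\mid\inp{\du u}x.Q&\by{h!g}&P\mid Q\{V_g/x\}\\
\text{(Bra)}& P\mid\du u\bra\{l_i:Q_i\}_i&\by{h\sel l_j}&P\mid Q_j\\
\text{(App)}& P&\by{h\,g}&P\mid Q\{V_g/x\}\quad\text{if }u=\lambda x.Q\\
\text{(Listen)}& P&\by{h?}&P\mid\mathit{Lis}(u)\\
\text{(Call)}& P\mid k.i\ang{\tilde V}&\by{k.i}&P
\end{array}
\]
In (In) and (Bra), the type of a session handle $h$ is first advanced. The test
$g$ is then chosen at the payload type, or in (App) at the argument type. The
\emph{listener} $\mathit{Lis}(u)$ uses a fresh linear token $k$. It is
\[
\inp ux.k\ang x,\qquad \inp ux.k\ang{x,u},\qquad\text{or}\qquad
u\bra\{l_i:k.i\ang u\}_i,
\]
according as $\Sigma(h)$ is a shared name type, an input type or a branching
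type. Rules (App) and (Listen) remove $h$ if it is linear. Rule (Call) stores
$\tilde V$ under fresh handles, and removes $k$ if it is linear.
\end{definition}
Labels implicitly bind the fresh handles and tokens, so the new signature
depends only on the old one and on the label. Transitions lead to
configurations, by type soundness. Labels contain neither names nor code. Up to
the choice of fresh identifiers, each configuration has finitely many
transitions.

\begin{definition}[Token Bisimilarity]
\emph{Token bisimilarity} $\simeq$ is ordinary weak bisimilarity between
configurations over the same signature. We write $P\simeq Q$ for
$\ang P\simeq\ang Q$.
\end{definition}

\subsection{The Universal Observer}\label{sec:obs}

Fix an interface $I$. The observer is a stack machine that can perform any
visible transition. Between instructions it may also stop and display its
history, using two fresh names $o_1,o_2{:}\ang\tend$.

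\myparagraph{Displaying Histories.}
Write $o_j!$ for $(\nu e)\out{o_j}e$. The four processes $\nil$, $o_1!$, $o_2!$
and $o_1!\mid o_2!$ are the \emph{trees} of level $0$. A tree of level $j+1$ is
a choice $H\oplus H'$ of two distinct trees of level $j$, taken as an unordered
pair. Name the six trees of level $1$ as $H^*$ and $H^\epsilon_i$ for
$i\in\mathbb Z_5$. For $w\in\{1,2\}^*$ and $b\in\{1,2\}$ put
\[
H_i^{wb}=H_i^w\oplus H_{i+b}^w,\qquad\qquad D_w=H_0^w\oplus H^*.
\]
The machine represents $w$ by five values $V_i^w$ of type $\tend\to\diamond$:
\[
V_i^\epsilon=\lambda y.H_i^\epsilon,\qquad\qquad
V_i^{wb}=\lambda y.(V_i^w\,y\oplus V_{i+b}^w\,y).
\]
As $\beta$-steps are inert, $(\nu e)V_i^w\,e\bb H_i^w$ by induction on $w$.

\myparagraph{Mailboxes and Stacks.}
Each token entry with argument types $U_1,\dots,U_j$ is represented by a private
\emph{mailbox} $c:\ang{?(U_1);\dots;?(U_j);\tend}$. The term $P^\circ$ results
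from $P$ by replacing each call of that entry with
\[
c\aang{V_1,\dots,V_j}=(\nu r)\,\out cr.\out{\du r}{V_1}.\cdots.\out{\du r}{V_j}.
\]
Let $\mathcal T$ consist of the subtrees of the types in $I$ and their duals.
It is finite, and it contains the type of every handle reachable from a
configuration $\ang P$ with interface $I$. Since $j\le2$, only finitely many
mailbox types arise.

A stack of values of type $U$ lives at a private name
$z:\ang{\mu\mathsf t.?(U);?(\mathsf t);\tend}$. The empty stack is
$(\nu r)(\out zr\mid\drop(\du r))$, and the operations are
\begin{align*}
\push(V).R&=\inp zy.(\nu r)(\out zr\mid\out{\du r}V.\out{\du r}y\mid R),\\
\pop(x).R&=\inp zy.\inp yx.\inp y{y'}.(\out z{y'}\mid R).
\end{align*}
The machine has a main and an auxiliary stack for each type in $\mathcal T$ and
for each mailbox type. One further stack holds the five history values.

\myparagraph{Instructions.}
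Each instruction is a process ending in the recursion variable $\rv$. The
instruction $\nop$ is $\rv$ itself. For each type, three \emph{shuffles} move
the top value from the main to the auxiliary stack, move it back, and swap the
top two values of the main stack. Shuffles generate all permutations of the
main stacks. The remaining instructions are
\[
\begin{array}{ll}
\text{(In)}&\pop(x).\mathit{test}.\out xV.\push(\dots).\rv\\
\text{(Bra)}&\pop(x).x\sel l.\push(x).\rv\\
\text{(App)}&\pop(x).\mathit{test}.(x\,V\mid\push(\dots).\rv)\\
\text{(Listen)}\quad&\pop(x).(\nu\tilde c)(\mathit{Lis}(x)^\circ\mid\push(\dots).\rv)\\
\text{(Call)}&\pop(c).\inp cr.\inp r{x_1}.\cdots.\inp r{x_j}.\push(\dots).\rv
\end{array}
\]
The fragment $\mathit{test}$ is one of the following:
\begin{itemize}
\item $(\nu c)$, with $V=\lambda y.c\aang y$, for $\new$ at an abstraction type;
\item $(\nu n)$, with $V=n$, for $\new$ at a name type;
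\item $\pop(y)$, with $V=y$, for a handle other than the subject;
\item empty, with $V=x$, when an endpoint is sent over itself.
\end{itemize}
The fragment $\push(\dots)$ stores, on the main stacks of their current types,
the mailboxes involved and the handle values that the rule keeps or creates.
There is one instruction for each choice of types, label and kind of test
allowed by the rule. So there are finitely many, and we identify them with
distinct words over $\{1,2\}$ of one fixed length.

\begin{definition}[Universal Observer]
Let $\mathit{rec}_\iota$ be the code that pops the five values $V^w_i$ and
pushes the values $V_i^{w\iota}$ built from them. Let $\mathit{Exit}$ pop
$V_0^w$ and continue as $((\nu e)V_0^w\,e)\oplus H^*$. Put
\[
\mathit{Loop}=\mu\rv.\big(\mathit{Exit}\oplus
   \textstyle\bigoplus_\iota\mathit{rec}_\iota.\iota\big),\qquad
\Obs_I=(\nu\tilde n)(-\mid\mathit{Stacks}\mid\mathit{Loop}),
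\]
where the loop makes a single choice among $\mathit{Exit}$ and all instructions
$\iota$. Initially the stacks hold the values $V_i^\epsilon$ and the names
$\du n$ for $n$ in $I$. The names $\tilde n$ are all names except $o_1$ and $o_2$.
\end{definition}
Each instruction uses or pushes every linear value it obtains, so the loop is
typed with $\rv{:}\emptyset$. If $I$ is an interface of \HOp, then $\Obs_I$ is a
context of \HOp.

\subsection{Coincidence}
We can now state the main result.

\begin{theorem}[Coincidence]\label{thm:main}
Let $P$ and $Q$ be processes of \HOp, or of \HOpp, with interface $I$. The
following are equivalent:
\begin{enumerate}
\item $P\cong Q$;
\item $\mathbb C[P]\bb\mathbb C[Q]$ for every context $\mathbb C$;
\item $\Obs_I[P]\bb\Obs_I[Q]$;
\item $P\simeq Q$;
\item $P\approx Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ hold by definition. The others are
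proved in the appendices:
\begin{itemize}
\item Lemma~\ref{lem:complete} gives $3\Rightarrow4$;
\item Lemma~\ref{lem:sound} gives $4\Rightarrow1$;
\item Lemma~\ref{lem:ctx} gives $4\Rightarrow5\Rightarrow3$.\qed
\end{itemize}
\end{proof}

By item 3, contexts of \HOpp\ distinguish no more \HOp\ processes than contexts
of \HOp\ do. Since $\Obs_I$ is static, we also obtain a context lemma.

\begin{corollary}\label{cor:static}
Processes that are barbed bisimilar in every static context are congruent.
\end{corollary}

\section{Negative Results}\label{sec:neg}

Our transition system uses handles as tests at the types that are not simple.
We now show that this is necessary at each of them.

\begin{definition}[Separating Pair]
Let $C$ be a name type. Let $X(x,y)$ and $Y(x,y)$ be processes typed by $x{:}C$,
$y{:}\du C$ and a shared name $\omega$. They \emph{separate} $C$ if
\begin{enumerate}
\item[(a)] $X(n,m)\cong Y(n,m)$ for all well-typed instances with $n\neq\du m$; and
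\item[(b)] $(\nu n)X(n,\du n)\Downarrow_\omega$, but not
$(\nu n)Y(n,\du n)\Downarrow_\omega$.
\end{enumerate}
\end{definition}
Given such a pair, $\inp tx.X(x,m)$ and $\inp tx.Y(x,m)$ are not congruent, since
a context can send $\du m$ on $t$. Yet they become congruent after every other
input, and in particular after a fresh one.

\begin{theorem}\label{thm:neg}
A name type has a separating pair if and only if it is not simple.
\end{theorem}
\begin{proof}
Suppose $C$ is simple and (a) holds. Take $n,m$ fresh, and apply
Lemma~\ref{lem:comp} to the client that fuses $h_n$ with $h_m$ and exports
$h_\omega$. With Theorem~\ref{thm:main}, this gives
$(\nu n)X(n,\du n)\cong(\nu n)Y(n,\du n)$. So (b) fails.

If $C$ is not simple, we use induction on the least depth at which a shared
name type occurs in $C$ outside abstraction types. Exchanging $x$ and $y$ turns
a pair for $C$ into one for $\du C$, so three cases suffice. We abbreviate
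$\inp uz.(\drop(z)\mid P)$ to $u?.P$. We write $u!.P$ for
$(\nu n)\out un.(\drop(\du n)\mid P)$ or $\out u{\lambda z.\drop(z)}.P$,
according to the payload type.

\smallskip\noindent\emph{Case 1: $C$ is a shared name type.}
Take shared names $p,q$ and put
\[
\begin{array}{c}
T=(\mu\rv.q!.\rv)\oplus\nil\qquad\quad M=x!.(T\mid p?.T)\mid y?.(T\mid p?.T)\\[1mm]
G(R)=(\nu p)\big(x!.p!\mid y?.p!\mid p?.(M\mid R)\big)\\[1mm]
X=(\nu q)(G(p?.T)\mid q?.y?.\omega!)\qquad\quad Y=(\nu q)(G(\nil)\mid q?.y?.\omega!)
\end{array}
\]
For (b), let $x=y=n$. In both processes, the first synchronisation on $n$ lets
$M$ be released. In $X$ it also lets a copy of $T$ be released. This can unguard
$n?.\omega!$, which then meets the output of $M$. In $Y$, a copy of $T$ appears
only after the two prefixes of $M$ have synchronised, and then no output on $n$
is left.

For (a), let $x,y$ be distinct names. These processes send only fresh names or
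fixed abstractions, and never use what they receive. We can thus read them as
CCS terms, and two such terms that are weakly bisimilar in CCS ($\approx_c$) are
barbed bisimilar in every static context. By Corollary~\ref{cor:static}, it
suffices to show $G(p?.T)\approx_c G(\nil)$. Note that $T\mid T\approx_c T$ and
that $T$ can silently become $\nil$.

The first action of $G(R)$ is $x!$ or $y?$, and by symmetry we take $x!$. Up to
a confluent step on $p$, the result is $G'(R)=(\nu p)(y?.p!\mid M\mid R)$. We
claim that
\[
G'(R)\approx_c N=y?.T\mid x!.T\mid y?.T\qquad\text{for both choices of }R.
\]
Only one more output on $p$ can occur. So once some $p?.T$ is unguarded,
$y?.p!$ behaves as $y?.T$ and further copies of $p?.T$ are irrelevant. This
proves the claim for $R=p?.T$. It also shows that the two actions of $M$ in
$G'(\nil)$ and the actions of $N$ match each other. The remaining action of
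$G'(\nil)$ leads to $(\nu p)(p!\mid M)$. This is bisimilar to $x!.T\mid y?.T$,
because $T\mid T\approx_c T$. So $N$ answers by performing $y?$ and turning the
released $T$ into $\nil$.

\smallskip\noindent\emph{Case 2: $X,Y$ separate a continuation of $C$.}
For $C={!\ang U};S$ with a pair for $S$, and for $C=\oplus\{l_i:S_i\}_i$ with a
pair for $S_j$, define $X'(x,y)$ respectively as
\[
\begin{array}{l}
(\nu r)\big(x!.\out{\du r}x\mid y?.\inp rz.X(z,y)\big),\\[1mm]
(\nu r)\big(x\sel l_j.\out{\du r}x\mid
  y\bra\{l_j:\inp rz.X(z,y),\ \ l_i:\drop(y)\mid\drop(r)\ \ (i\ne j)\}\big).
\end{array}
\]
Define $Y'$ likewise. In a static context, $X'(n,m)$ and $Y'(n,m)$ move
identically until they release $X(n,m)$ and $Y(n,m)$, which are congruent. This
gives (a). On dual endpoints they release $X(n,\du n)$ and $Y(n,\du n)$ by inert
steps, which gives (b).

\smallskip\noindent\emph{Case 3: $C={!\ang{C_0}};S$ and $X,Y$ separate $C_0$.}
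Take $c{:}C_0$, and write $X_z$ and $Y_z$ for $X(z,\du c)$ and $Y(z,\du c)$. The
endpoints $x,y$ are dropped after their first use, which we leave implicit. Put
\begin{align*}
B&=\out d{\du r}\mid\inp d{z'}.z'\sel l_2\mid\out xc.\inp d{z'}.z'\sel l_1\\
X'&=(\nu c,d,r)\big(B\mid\inp yz.\,r\bra\{l_1:X_z\oplus Y_z,\ l_2:Y_z\}\big)\\
Y'&=(\nu c,d,r)\big(B\mid r\bra\{l_1:\inp yz.(X_z\oplus Y_z),\ l_2:\inp yz.Y_z\}\big)
\end{align*}
On dual endpoints, $X'$ can pass $c$, select $l_1$ and reach $X_c$. The process
$Y'$ must select $l_2$ before it can pass $c$, so it reaches only $Y_c$. This
gives (b).

For (a), relate the derivatives of $X'$ and $Y'$ that lie in the same static
context, have the same residual of $B$, and have not yet input on $y$. We check
that, together with $\bb$, this is a barbed bisimulation up to the inert step
on $r$. Barbs agree, and every move other than the input on $y$ is copied. If
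the step on $d$ has happened, the input is copied too and the results agree.
Otherwise only $X'$ can input, say a name $v$. There are two possibilities.
\begin{itemize}
\item The output on $x$ has happened. Then $X'$ has become
$(X_v\oplus Y_v)\oplus Y_v$. The process $Y'$ selects $l_1$, inputs $v$ and
becomes $X_v\oplus Y_v$. These two choices are barbed bisimilar in every static
context.
\item The output on $x$ has not happened. Then $c$ is still private, so
$v\ne c$ and $X_v\oplus Y_v\cong Y_v\oplus Y_v\cong Y_v$. Up to $\cong$, both
branches in $X'$ are $Y_v$, and a branch can be selected silently at any time.
So $Y'$ answers by selecting $l_2$ and inputting~$v$.
\end{itemize}
Corollary~\ref{cor:static} now gives (a).\qed
\end{proof}

\section{Related Work}\label{sec:rel}

\myparagraph{Higher-Order Bisimulations.}
Triggers and normal bisimilarity are due to Sangiorgi~\cite{San96}. Jeffrey and
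Rathke~\cite{JR05} handle recursive types with symbolic triggers and stored
abstractions, and Koutavas and Hennessy~\cite{KH12} develop a first-order theory
along similar lines. Our tokens and abstraction handles come from this line of
work, which concerns calculi with matching and without sessions.

\myparagraph{Session Typed Processes.}
The closest work is~\cite{KPY15} and its published development~\cite{KPY17}.
Proposition~\ref{prop:cex} refers to the definitions of~\cite{KPY15}, and our
proofs use no bisimulation result from either paper. It is argued
in~\cite{KPY15} that neither of the two test abstractions suffices alone. One
token suffices here because a call hands its argument to the observer, who can
go on using it. We do not revisit the encodings of~\cite{KPY15}.

\myparagraph{Calculi without Matching.}
Hiding received names behind aliases is the method of Boreale and
Sangiorgi~\cite{BS98a} for the first-order $\pi$-calculus. Rule (Listen), which
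lets the observer add a component at any time, is in the style of Honda and
Tokoro~\cite{HT91}. It is known that fresh inputs alone do not give a
congruence in the synchronous $\pi$-calculus without matching~\cite{BS98b}, and
Case~1 of Theorem~\ref{thm:neg} is an instance of that phenomenon. Hirschkoff
and Pous~\cite{HP08} prove that they do for strong bisimilarity in the finite
sum-free calculus, by playing two actions in both orders.
Lemma~\ref{lem:both} uses a similar idea, with linearity in place of
finiteness. To our knowledge, the exact boundary in Theorem~\ref{thm:neg} is new.

\myparagraph{Universal Contexts.}
Fournet and Gonthier~\cite{FG05} show, for asynchronous first-order calculi,
that the two definitions of barbed congruence agree, and that with matching they
agree with labelled bisimilarity. From them we take the plan of an interpreting
context that signals its state through nested internal choices over two barbs.
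Our observer must also be well typed, store linear and higher-order values, and
make synchronous offers that may block.

\appendix

\section{Soundness}

\subsection{Two Consequences of Linearity}

We write $K\by{h\downarrow i}K'$ for a sequence of three transitions: (Listen) on
$h$, a reduction that consumes the new listener, and the (Call) of entry $i$
that this releases. For a session handle, we reuse the identifier $h$ for the
returned endpoint. The net effect is to consume an output or selection on
$\du{\theta(h)}$. In a weak answer to this sequence, the (Listen) can be delayed
until the listener is consumed, and the (Call) can be made right afterwards.
So $\simeq$ is a weak bisimulation for these derived transitions too.

Two session handles $h,h'$ are \emph{linked} in $K$ if $\theta(h)=\du{\theta(h')}$.

\begin{lemma}[Links]\label{lem:links}
Let $K\simeq J$. If $h,h'$ are linked in $K$ and $\Sigma(h)\ne\tend$, then they
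are linked in $J$.
\end{lemma}
\begin{proof}
The two types are dual, so we may assume that $h$ has an input or branching
type. Let $\beta$ be $h'!\new$ or a selection on $h'$, as its type requires.
Then $K$ has the weak trace $h?\cdot\beta$. By linearity, neither endpoint
occurs in the process of $K$. So $K$ has no weak trace $\beta$, and no weak trace
$h?\cdot k.i$ where $k$ is the token of the listener.

The same holds for $J$. Consider a run of $J$ with trace $h?\cdot\beta$. No
reduction consumes the listener before $\beta$, as this would give a trace
$h?\cdot k.i$. If $\beta$ did not consume it either, we could omit $h?$ and
obtain the trace $\beta$. So $\beta$ consumes the listener, and $h,h'$ are
linked in $J$.\qed
\end{proof}

\begin{lemma}[Simultaneous Offers]\label{lem:both}
Let $h\ne h'$ be session handles, let $\alpha=h{\downarrow}i$, and let $\beta$ be
$h'!\new$ or $h'\sel l$. Suppose that $K\simeq J$, that both $\alpha$ and $\beta$
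are enabled in $K$, and that $K\by\alpha\by\beta K'$. Then
$J\To J_0\by\alpha\by\beta\To J'\simeq K'$, for some $J_0$ in which both are
enabled.
\end{lemma}
\begin{proof}
If $\alpha$ is enabled, its prefix is the only component with subject
$\du{\theta(h)}$, by linearity. No reduction consumes this prefix, because the
dual endpoint is held by $h$. So $\alpha$ stays enabled along $\tau$ and $\beta$
steps, and a later $\alpha$ step can be moved in front of them. The same holds
with $\alpha$ and $\beta$ exchanged.

Bisimilarity gives $J\To J_1\by\alpha\By\beta J''\simeq K'$. It then gives
$K\To K_1\simeq J_1$ and $K_1\By{\alpha}\By{\beta}K''\simeq J''$. Both actions are
enabled in $K_1$, so we can reorder this as $K_1\by\beta\by\alpha\To K''$.
Bisimilarity now gives $J_1\To J_0\by\beta\By\alpha J'\simeq K''$. Since $\alpha$
is enabled in $J_1$, it is enabled in $J_0$, and we move it to the front.\qed
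\end{proof}

\subsection{Composition}

\begin{definition}[Clients]
A \emph{client} of $\Sigma$ is a tuple $E=(R,\eta,\sigma,F)$ as follows.
\begin{itemize}
\item $(R,\eta)$ is a configuration over a disjoint \emph{outer} signature, with
its own names, except that its terms may also use the handles of $\Sigma$.
A name handle is used as an identifier. An abstraction handle is used only in
calls $h\ang V$.
\item $\sigma$ gives each entry $k.i$ of a token of $\Sigma$ a body
$(\tilde x)R'$ in the same syntax.
\item $F$ is a set of disjoint pairs of handles of $\Sigma$ with dual simple
session types. We call these pairs \emph{fused}.
\end{itemize}
All terms are typed, and the linear resources are divided among $R$, the values
$\eta(h)$, the linear tokens of $\Sigma$, and $F$. The entries of one token share
their resources, like the branches of a branching. A session handle may be left
unused.
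\end{definition}

Let $K=(P,\theta)$ be a configuration over $\Sigma$. A handle $h$ \emph{depends}
on the tokens called in $\theta(h)$. A token depends on the handles called in its
bodies. If dependence is acyclic, we form the \emph{composite} $K\bullet E$ from
$(P\mid R,\eta)$ in two stages, starting with the names of $K$ and $E$ distinct.
\begin{enumerate}
\item Expand, until no handle or token of $\Sigma$ remains. A name handle $h$
becomes $\theta(h)$. A call $h\ang V$ becomes $Q\{V/x\}$, where
$\theta(h)=\lambda x.Q$. A call $k.i\ang{\tilde V}$ becomes
$R'\{\tilde V/\tilde x\}$, where $\sigma(k.i)=(\tilde x)R'$.
\item For each $\{h,h'\}\in F$, identify $\theta(h)$ with $\du{\theta(h')}$, and
identify their duals.
\end{enumerate}
Expansion terminates by acyclicity. Substitution preserves typing, so
$K\bullet E$ is a configuration over the outer signature. Every reduction of $K$
induces one of $K\bullet E$.

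\myparagraph{Sending a Value.}
Let $V$ be a closed value of $E$ that is to be passed to $K$ at type $U$. We
choose a test $g$ and update $E$ so that $V_g$ denotes $V$ in the composite:
\begin{itemize}
\item If $V=\lambda x.R'$, take $\new$ and give the fresh token the body $(x)R'$.
\item If $V$ is a name $n$ of $E$, take $\new$ and replace $\du n$ throughout $E$
by the fresh handle. The name thereby moves from $E$ to $K$.
\item If $V$ is a handle and $U$ is not simple, take that handle.
\item If $V$ is a handle and $U$ is simple, take $\new$ and fuse $V$ with the
fresh handle.
\end{itemize}
Neither the test nor the update depends on $K$.

\begin{lemma}[Composition]\label{lem:comp}
If $K\simeq J$ and both composites are defined, then $K\bullet E\simeq J\bullet E$.
\end{lemma}
\begin{proof}
We show that these pairs form a weak bisimulation. Let $K=(P,\theta)$. Below,
nothing depends on a new handle or token at the time it is created, so
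dependence stays acyclic on both sides.

\smallskip\noindent\emph{Step 1: normalisation.}
We repeatedly replace $(K,J,E)$ by $(K',J',E')$ such that
\[
K'\simeq J',\qquad K'\bullet E'=K\bullet E,\qquad J\bullet E\To J'\bullet E'.
\]
In (i)--(iii) we give a label $\gamma$ enabled in $K$ and a client $E'$ such that
\emph{every} transition $K_0\by\gamma K_0'$ has $K_0'\bullet E'=K_0\bullet E$.
We then let $J'$ be the result of the weak answer of $J$ to $K\by\gamma K'$.
\begin{enumerate}
\item[(i)] $P$ has a component $k.i\ang{\tilde V}$. Use (Call), and add the body
$\sigma(k.i)$ to $R$. Its parameters are instantiated with the fresh handles,
using $h$ for a name and $\lambda x.h\ang x$ for an abstraction.
\item[(ii)] $R$ has a component $h\ang V$. Remove it and use (App), sending $V$.
\item[(iii)] $R$ has an input or branching component whose subject is a handle
$h$. Remove it and use (Listen). Its continuations become the bodies of the
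fresh token, with $h$ turned into a parameter if it is a session handle.
\item[(iv)] $\{h_1,h_2\}\in F$, and $h_2$ has a type other than $\tend$ and is
linked to some $h_3$ in $K$. By Lemma~\ref{lem:links}, the same link exists in
$J$. Remove the pair from $F$. If $h_3\ne h_1$, replace $h_3$ by $h_1$ throughout
$E$. The handles $h_1,h_3$ denoted the same endpoint, so neither composite changes.
\end{enumerate}
We first apply (i) and (ii) as long as possible. Each application replaces an
unguarded call by finitely many unguarded calls that are lower in the dependence
order, so this terminates. We then exhaust (iii), which removes components of
$R$, and finally (iv), which shrinks $F$. No phase enables an earlier one. Hence
we may assume that none of (i)--(iv) applies.

\smallskip\noindent\emph{Step 2: transitions.}
The components of $K\bullet E$ are now exactly the expansions of those of $P$ and
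of $R$. All unguarded inputs and branchings of $R$ are on names of $E$. A fusion
at a type other than $\tend$ makes two endpoints dual, and neither of them is the
value of a handle of $\Sigma$. So a transition of $K\bullet E$ is of one of four
kinds.
\begin{enumerate}
\item[(a)] It is a reduction of $P$. We use the answer of $J$ and keep $E$.
\item[(b)] It involves only $E$. This covers reductions of $R$, the outer (App),
(Listen) and (Call) transitions, and the outer (In) and (Bra) transitions on names
of $E$. Then $J\bullet E$ makes the same transition, with the same new client.
\item[(c)] It consumes an input or branching of $P$ on $\du{\theta(h)}$. The
partner is an output or selection of $R$ on $h$, or an outer (In) or (Bra) on an
outer handle that $\eta$ maps to $h$. For an input, $E$ supplies a value $V$,
which in the outer case is the value of the outer test. Let $\gamma$ be $h!g$,
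where $g$ sends $V$, or else $h\sel l$. Let $E'$ be $E$ after its part of the
step. Every transition $K_0\by\gamma K_0'$ induces a transition from
$K_0\bullet E$ to $K_0'\bullet E'$ with the given label. So the weak answer of $J$
to $\gamma$ provides the match.
\item[(d)] Two components of $P$ synchronise through a fusion $\{h,h'\}$. Say the
output or selection is on $\du{\theta(h)}$. Let $\alpha=h{\downarrow}i$ consume
it, and let $\beta$ be $h'!\new$ or the corresponding $h'\sel l_i$. For a
selection, let $E'=E$. For an output, $\alpha$ stores the payload under a fresh
handle $h_V$. \emph{The payload type is simple, because $\Sigma(h)$ is.} If it is
an abstraction type, $E'$ gives the token created by $\beta$ the body
$(x)h_V\ang x$. Otherwise it is a simple session type, and $E'$ fuses $h_V$ with
the handle created by $\beta$. In each case, if both actions are enabled in $K_0$
and $K_0\by\alpha\by\beta K_0'$, then $K_0\bullet E\by\tau K_0'\bullet E'$. The
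given transition has this form, and Lemma~\ref{lem:both} provides the match.\qed
\end{enumerate}
\end{proof}

\subsection{Congruence}

\begin{lemma}\label{lem:sound}
$P\simeq Q$ implies $P\cong Q$.
\end{lemma}
\begin{proof}
The $\tau$-transitions of $\ang P$ are the reductions of $P$. For $n$ of output or
shared name type, $P\Downarrow_n$ holds if and only if $\ang P$ has a weak
$h_n{\downarrow}$ transition. So $\simeq$ is a barbed bisimulation on processes.

It is closed under static contexts by Lemma~\ref{lem:comp}, because
$\ang{(\nu\tilde n)(P\mid R)}=\ang P\bullet E$ for a client $E$ that does not
depend on $P$. The process of $E$ is $R$, with $\du n$ replaced by $h_n$ for each
$n$ in the interface of $P$. The outer handle of a name $m$ is mapped to $h_m$ if
$m$ is in that interface, and to $\du m$ otherwise.

For general contexts we use a transitive closure argument, as in~\cite{Howe96}.
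Let $\Re$ relate $\mathbb C[\tilde P]$ to $\mathbb C[\tilde Q]$ whenever
$\mathbb C$ is a typed context with any number of holes and $P_i\simeq Q_i$ for all
$i$. Let $\Re_0\subseteq\Re$ be given by the contexts whose holes all lie under a
prefix or an abstraction.

We have $\Re\subseteq\Re_0{\simeq}$, the relational composite. Indeed, unfold the
unguarded recursions of $\mathbb C$, so that every unguarded hole is in a static
position. Fill these holes with the $P_i$ on both sides, and then replace them by
the $Q_i$ on the right, one at a time.

Processes related by $\Re_0$ have the same strong barbs. A reduction of one of them
uses only components of the context. The contents of the holes have no free
variables, so the reduction only moves, copies, discards or renames them. The
other process therefore has a corresponding reduction, and the results are
related by $\Re$. It follows that $\Re_0{\simeq}$ is a weak barbed simulation, and
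so is its transitive closure. That closure equals $\Re^*$, which is symmetric, is
closed under contexts, and contains $\simeq$. Hence
${\simeq}\subseteq\Re^*\subseteq{\cong}$.\qed
\end{proof}

\begin{lemma}\label{lem:ctx}
$P\simeq Q$ implies $P\approx Q$, and $P\approx Q$ implies $\Obs_I[P]\bb\Obs_I[Q]$.
\end{lemma}
\begin{proof}
We check that $\simeq$ is a context bisimulation. Silent steps, selections and
branchings of $P$ are the transitions $\tau$, $h_n{\downarrow}i$ and $h_n\sel l$ of
$\ang P$. For an input of $V$ on $n$, regard $V$ as a value of a client and send it
by a test $g$. Then $\ang P\by{h_n!g}K'$ is matched by some $J'\simeq K'$. For the
updated client $E'$, the composites $K'\bullet E'$ and $J'\bullet E'$ are the
configurations of the two derivatives after input of $V$, so
Lemma~\ref{lem:comp} applies.

An output on $n$ gives $\ang P\by{h_n\downarrow}K'$. It is matched by some
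$J'\simeq K'$, with the two output values under the same handle. Each receiver $R$,
instantiated with this handle as in (i) above, gives a client. Its two composites
are the pair required by the output clause, and Lemma~\ref{lem:comp} applies again.

For the second claim, the pairs $(\nu\tilde n)(P\mid R)$ and $(\nu\tilde n)(Q\mid R)$
with $P\approx Q$ form a barbed bisimulation. Steps and barbs of $R$ are copied. A
value passed from $P$ to $R$ is matched by the output clause, taking the
continuation in $R$ as the receiver. The same clause matches the barbs of $P$. All
other steps are matched by the first clause.\qed
\end{proof}

\section{Completeness}

\begin{lemma}[Displays]\label{lem:display}
If $D_w\To Y\bb D_v$, then $w=v$.
\end{lemma}
\begin{proof}
Up to $\bb$, the derivatives of a tree are its subtrees, including itself. We first
show that distinct trees are not barbed bisimilar. At level $0$ their barbs differ.
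Assume the claim up to level $j$. A tree of level $j+1$ reaches two distinct trees
of level $j$, and they determine it. A tree of lower level reaches at most one.
This proves the claim up to level $j+1$.

The ten pairs $\{i,i+b\}$ with $i\in\mathbb Z_5$ and $b\in\{1,2\}$ are distinct. By
induction on $|w|$, the $H_i^w$ are therefore pairwise distinct trees, of level
$|w|+1$, and none has $H^*$ as a subtree.

Now $Y$ reaches both $H^*$ and $H_0^v$, up to $\bb$. No subtree of $H_0^w$ reaches
$H^*$, and no subtree of $H^*$ reaches $H_0^v$. So $Y\bb D_w$, and hence
$D_w\bb D_v$. It follows that $H_0^v$ is bisimilar to a derivative of $D_w$. It does
not reach $H^*$ and has positive level, so it is a subtree of $H_0^w$. By symmetry
$H_0^v=H_0^w$, and so $v=w$.\qed
\end{proof}

A \emph{layout} $\rho$ says which handle or mailbox occupies each position of the
main stacks. The auxiliary stacks are empty, and the mailboxes of removed tokens
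may remain on the main ones. For $K=(P,\theta)$, let $\st{K,\rho,w}$ be the
parallel composition of $P^\circ$, the loop at its choice point, the stacks holding
the mailboxes and the values $\theta(h)^\circ$ according to $\rho$, and the history
values $V_i^w$. All names except $o_1,o_2$ are restricted. Thus
$\Obs_I[P]\equiv\st{\ang P,\rho_0,\epsilon}$, where $\rho_0$ depends only on $I$.

In a run from $\st{K,\rho,w}$, the \emph{history} of a state is $w$ followed by the
instructions chosen so far. For a visible label $\gamma$, let
$\mathit{code}(\rho,\gamma)$ consist of shuffles that bring its operands to the tops
of the stacks, followed by the instruction for $\gamma$. Let
$\mathit{code}(\rho,\tau)$ be empty. The resulting layout $\rho'$ depends only on
$\rho$ and $\gamma$.

\begin{lemma}[Operational Correspondence]\label{lem:oc}
Let $v=w\cdot\mathit{code}(\rho,\gamma)\cdot\nop$.
\begin{enumerate}
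\item If $K\by\gamma K'$, then $\st{K,\rho,w}\To\bb\st{K',\rho',v}$.
\item If $\st{K,\rho,w}\To Y$, where $Y$ is at the choice point with history $v$,
then $Y\bb\st{K',\rho',v}$ for some weak $\gamma$-derivative $K'$ of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, run the instructions in order, performing the given transition.

For part 2, the run executes exactly the listed instructions, each to completion.
The loop is a single thread, and it is the only receiver on stacks and mailboxes.
So stack operations are inert, and the reductions of $P^\circ$ are exactly those of
$P$. Shuffles, $\nop$ and history updates do not touch $P^\circ$.

If $\gamma$ is visible, its instruction changes $P^\circ$ once, as the
corresponding rule prescribes. For (In) and (Bra), this happens at the
synchronisation on $x$. For (Listen), it happens when the listener is released. For
(Call), it happens at the input on the mailbox, after which inert steps deliver the
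arguments. For (App), it happens at the $\beta$-step of $x\,V$; if that inert step is
still pending in $Y$, we perform it. The reductions of $P^\circ$ before and after
this moment are $\tau$-transitions of the configuration.\qed
\end{proof}

\begin{lemma}\label{lem:complete}
$\Obs_I[P]\bb\Obs_I[Q]$ implies $P\simeq Q$.
\end{lemma}
\begin{proof}
For a state $Y$ of a run, put $\Ex(Y)=\{v: Y\To Y'\bb D_v\text{ for some }Y'\}$.
Barbed bisimilar states have the same set $\Ex$. We claim that $v\in\Ex(Y)$ if and
only if the run up to $Y$, or some extension of it, chooses $\mathit{Exit}$ with
history $v$.

A state that has just chosen $\mathit{Exit}$ with history $v$ is barbed bisimilar to
$D_v$. This is because the rest of the system has no barbs and takes part only in
the inert pops. Conversely, let $Y\To Y'\bb D_v$. Then $Y'$ has a weak barb, so it has
chosen, or can still choose, $\mathit{Exit}$ with some history $v'$. In the first case
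$D_{v'}\To\bb D_v$, and in the second $D_v\To\bb D_{v'}$.
Lemma~\ref{lem:display} gives $v'=v$, which proves the claim.

We now show that
\[
\{(K,J):\st{K,\rho,w}\bb\st{J,\rho,w}\text{ for some }\rho,w\}
\]
is a weak bisimulation. Let $K\by\gamma K'$. Put $v_0=w\cdot\mathit{code}(\rho,\gamma)$
and $v=v_0\cdot\nop$. By Lemma~\ref{lem:oc}(1), there is a run
\[
\st{J,\rho,w}\To Y\bb\st{K',\rho',v}.
\]
So $\Ex(Y)$ contains $v$ and $v\cdot\nop$, and all its elements extend $v$.

As $\Ex(Y)$ has at least two elements, $Y$ has not chosen $\mathit{Exit}$. As
$v\in\Ex(Y)$, the history of $Y$ is a prefix of $v$. Suppose it is a proper prefix.
Then a run from $Y$ to history $v$ passes the choice point with history $v_0$, where
it could exit. This gives $v_0\in\Ex(Y)$, although $v_0$ does not extend $v$.

Hence $Y$ has history $v$. Its last instruction is $\nop$, so only inert steps
separate it from the choice point. By Lemma~\ref{lem:oc}(2),
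$Y\bb\st{J',\rho',v}$ for a weak $\gamma$-derivative $J'$ of $J$. Thus $(K',J')$ is in
the relation.\qed
\end{proof}

\end{document}
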